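\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\EX}{\exists\seq{X}\,}

\title{When Second-Order Quantifier Elimination Yields Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second-order quantifier elimination asks for a first-order equivalent of a formula $\EX\varphi$. Its witnessed version asks for first-order predicates whose substitution for $\seq X$ gives such an equivalent. Witnesses are usually extracted from successful runs of particular, incomplete algorithms. We show that on a large class of inputs they can be obtained from eliminability itself. The class consists of the function-free clause sets with guarded negation, modulo background theories with guarded negation. It contains Datalog, disjunctive Datalog and monotone SNP. If such a clause set has a first-order equivalent, then it has a witness that uses an arbitrary linear order. The order can be dropped exactly if every finite model has an automorphism-invariant solution, which is always so for Horn and for monadic clause sets. We obtain an elimination procedure that terminates on every solvable instance, and a decision procedure for formula equations given by arbitrary function-free clause sets. One function symbol or one unguarded literal makes the main theorem false.
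\end{abstract}

\section{Introduction}

Let $\varphi$ be a first-order formula with predicate variables $\seq X$. \emph{Second-order quantifier elimination (SOQE)} \cite{GSS} asks for a first-order formula equivalent to $\EX\varphi$. \emph{Witnessed second-order quantifier elimination (WSOQE)} \cite{AHS} asks for a substitution $\sigma$ of first-order predicates for $\seq X$ such that
\[
\EX\varphi\;\equiv\;\varphi\sigma .
\]
If $\varphi\sigma$ is required to be valid, one speaks of \emph{solving a formula equation (FEQ)}. A witness provides a first-order equivalent, but the converse fails. For example,
\begin{equation}\label{eq:orient}
\exists X\,\forall u\,\forall v\,\bigl((E(u,v)\to X(u,v)\lor X(v,u))\land\neg(X(u,v)\land X(v,u))\bigr)
\end{equation}
is equivalent to $\forall u\,\neg E(u,u)$. It has no witness: in a directed cycle of length two, $X$ has to select one of two pairs that an automorphism exchanges. As soon as a linear order is available, $\lambda uv.\,u<v$ is a witness.

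The classical source of witnesses is Ackermann's Lemma \cite{Ack}, on which the DLS algorithm \cite{DLS} rests. Achammer, Hetzl and Schmidt \cite{AHS} extract witnesses from terminating runs of the SCAN algorithm \cite{GO}. Their witnesses are fixpoint formulas in general, and they are first-order under an acyclicity condition on the run. Fixpoint solutions of Horn formula equations are studied in \cite{HK}, and the relation between solving and elimination in \cite{Wer}. Eberhard, Hetzl and Weller \cite{EHW} decide the existence of quantifier-free FEQ-solutions for quantifier-free $\varphi$. They show that this problem is undecidable for universal $\varphi$ over general signatures.

These methods need either a special syntactic form or a successful run. They leave open how much harder WSOQE is than SOQE. We answer this question for function-free clause sets in which the non-eliminated symbols are subject to \emph{guarded negation} \cite{BCS}. We call them GN clause sets. The predicate variables may have any arity, and their literals are unrestricted. Our results hold modulo every finite background theory with guarded negation, for instance an $\mathcal{ALC}$ ontology.

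\begin{enumerate}
\item A GN clause set has a first-order equivalent if and only if it has a witness using an arbitrary linear order. It has a witness without the order if and only if, in addition, every finite structure that has a solution has an automorphism-invariant one (Theorem~\ref{thm:main}). So the obstruction in \eqref{eq:orient} is the only one.
\item For Horn and for monadic GN clause sets, SOQE and WSOQE have the same solvable instances (Corollary~\ref{cor:horn}).
\item There is a procedure that terminates on exactly those GN clause sets that have a first-order equivalent. It returns the equivalent, together with a witness or a finite structure showing that there is none (Corollary~\ref{cor:procedure}).
\item FEQ is decidable for all function-free clause sets, guarded or not (Corollary~\ref{cor:feq}).
\end{enumerate}
Results 1 and 2 fail with one unary function symbol, and also with one unguarded literal. Without guardedness, no procedure as in 3 exists.

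The proofs embed a given model in many ways into a larger model of the first-order equivalent. The larger model has a solution, and some embedding pulls this solution back to one that depends only on finitely many formulas. The combinatorial tools are due to Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN} in the ordered case. In the unordered case they are due to Herwig and Lascar \cite{HL} and to Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN}. Cutting conjunctive queries into pieces goes back to Cherlin, Shelah and Shi \cite{CSS}. Using Ramsey theory to make solutions canonical goes back to Ramsey \cite{Ram} and was developed in \cite{BPT}. The closest earlier work is that of Barsukov, Pinsker and Rydval \cite{BPR}, who reduce containment in guarded monotone SNP to the existence of a recolouring of ordered structures. Our Theorem~\ref{thm:ordered} is a statement of this kind for arbitrary function-free clause sets and GN theories. The passage from eliminability to witnesses and the criterion for removing the order are, to our knowledge, new.

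Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:amalg} shows how models can be glued, and Section~\ref{sec:feq} uses this to solve formula equations. Section~\ref{sec:witness} proves the main theorem. Section~\ref{sec:limits} shows that its hypotheses are needed, and Section~\ref{sec:discussion} discusses extensions.

\section{Preliminaries}\label{sec:prelim}

We work in a finite language $L$ with equality $\simeq$, predicate symbols and constants. There are no other function symbols, unless we say so. An \emph{$L$-formula} is first-order and contains no predicate variables. An \emph{instance} of a formula results from substituting terms for free variables. The domain of a structure $\M$ is $M$. An element is \emph{named} if it is the value of a constant.

\begin{definition}[\cite{BCS}]
The \emph{GN formulas} are generated from the atoms of $L$ (including equations, $\top$ and $\bot$) by $\land$, $\lor$, $\exists$ and two forms of negation:
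\begin{enumerate}
\item $\neg\chi$, where $\chi$ is a GN formula with at most one free variable;
\item $\alpha\land\neg\chi$, where $\chi$ is a GN formula and $\alpha$ is an atom $P(\seq t)$ that contains all free variables of $\chi$.
\end{enumerate}
Atoms and formulas of these two forms are called \emph{basic}. A \emph{GN theory} is a finite set of GN sentences.
\end{definition}

Subformulas are understood with respect to this grammar. Instances of GN formulas are GN formulas, and so are Boolean combinations of GN sentences. We use the following result, including the case with constants.

\begin{theorem}[\cite{BCS,BBC}]\label{thm:gn}
Satisfiability of GN sentences is decidable, and every satisfiable GN sentence has a finite model.
\end{theorem}

\begin{definition}
A \emph{clause} is a sentence $\forall\seq u\,(\kappa\to C)$. Here $C$ is a possibly empty disjunction of $\seq X$-literals, and the \emph{constraint} $\kappa$ is a Boolean combination of GN formulas. A \emph{clause set} $N$ is a finite set of clauses, read as a conjunction. It is a \emph{GN clause set} if all constraints are GN formulas. It is \emph{Horn} if each $C$ has at most one positive literal, and \emph{monadic} if all variables in $\seq X$ have arity at most one.
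\end{definition}

We omit the universal quantifiers of clauses, and we sometimes write negative $\seq X$-literals as premises. Every ordinary function-free clause is a clause in our sense: move its $L$-literals into the constraint. The result is GN provided that each positive $L$-literal, equations included, satisfies one of two conditions. Either it has at most one variable, or all its variables occur in one literal $\neg P(\seq t)$ of the clause with $P\in L$. A predicate symbol that occurs only positively can first be replaced by the negation of a new symbol. In particular, the statement that a disjunctive Datalog program does not derive its goal has the form $\EX N$ for a GN clause set $N$.

A \emph{solution of $N$ in $\M$} is an interpretation of $\seq X$ that makes $N$ true in $\M$. It is \emph{invariant} if all automorphisms of $\M$ preserve it. We write $\LO$ for the axioms of a strict linear order in a new symbol $<$.

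\begin{definition}
Let $T$ be a theory, and let $\sigma$ substitute first-order predicates over $L$ for $\seq X$. Then $\sigma$ is an \emph{FEQ-solution} of $N$ modulo $T$ if $T\models N\sigma$. It is a \emph{witness} modulo $T$ if $T\models(\EX N)\leftrightarrow N\sigma$. \emph{Ordered} FEQ-solutions and witnesses are defined in the same way, with $L\cup\{<\}$ in place of $L$ and $T\cup\LO$ in place of $T$.
\end{definition}

Thus an ordered witness has to work for every linear order of the domain.

\section{Types and Amalgamation}\label{sec:amalg}

The goal of this section is to glue many copies of a model without changing the truth values of given GN formulas.

\subsection{Queries and Types}

Fix a finite set $\Phi$ of GN formulas. Let $\Gamma$ consist of the basic subformulas of members of $\Phi$, the atom $u\simeq v$, and an atom $P(\seq u)$ with distinct variables for each predicate symbol $P$. By distributivity, each subformula $\chi$ of a member of $\Phi$ is equivalent to a finite disjunction of formulas $\exists\seq z\,(\gamma_1\land\dots\land\gamma_l)$, where the $\gamma_j$ are instances of basic subformulas of $\chi$. Fix such normal forms. Choose $n\ge2$ that bounds the number of free variables of each of these conjunctions, as well as the arities of all predicate symbols and of the variables in $\seq X$.

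\begin{definition}
A \emph{query} is a formula $\exists\seq z\,(\gamma_1\land\dots\land\gamma_l)$ in which each $\gamma_j$ is an instance of a member of $\Gamma$ and the conjunction has at most $n$ free variables. For $0\le k\le n$, the \emph{type} of $\seq a\in M^k$ is the set of queries with free variables among $u_1,\dots,u_k$ that hold of $\seq a$ in $\M$.

A partial map $p$ from $\M$ to $\M'$ \emph{preserves types} if
\[
\M\models q(\seq a)\iff\M'\models q(p(\seq a))
\]
for all queries $q$ and all tuples $\seq a$ from its domain, including the empty tuple. We call $\M'$ a \emph{conservative extension} of $\M$ if $M\subseteq M'$ and the inclusion preserves types.
\end{definition}

Queries are GN formulas. Up to renaming and equivalence there are finitely many, so there are finitely many types. A map that preserves types also preserves the truth values of the members of $\Phi$. Equations are queries, and instances of queries are queries. Hence, if $\seq a$ in $\M$ and $\seq b$ in $\M'$ have the same type, then $a_i\mapsto b_i$, $c^{\M}\mapsto c^{\M'}$ is a well-defined injective map that preserves types.

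\subsection{Unions of Structures}

Let $(\M_i)_{i\in I}$ be a nonempty family of structures that interpret each constant by the same element. Its \emph{union} has domain $\bigcup_i M_i$, and each relation is the union of the corresponding relations of the $\M_i$.

\begin{definition}
A \emph{match} of a query $q=\exists\seq z\,(\gamma_1\land\dots\land\gamma_l)$ in the family consists of an assignment $f$ of elements of $\bigcup_iM_i$ to the free variables of the conjunction, and an allocation of each $\gamma_j$ to some $\M_i$. This $\M_i$ must contain the values of the free variables of $\gamma_j$ and satisfy $\gamma_j$ under $f$.

The family \emph{folds} if the following holds for every query $q$, every match $f$ of $q$ and every $i$: if $f$ sends the free variables of $q$ into $M_i$, then $\M_i$ satisfies $q$ under $f$.
\end{definition}

\begin{lemma}\label{lem:fold}
If a family folds, then its union $\U$ is a conservative extension of each member.
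\end{lemma}

\begin{proof}
We prove the following for every instance $\gamma$ of a member of $\Gamma$, where $\seq b$ lists values for exactly the free variables of $\gamma$:
\begin{equation}\label{eq:star}
\U\models\gamma(\seq b)\iff\text{some $M_i$ contains $\seq b$ and }\M_i\models\gamma(\seq b).
\end{equation}
Suppose that \eqref{eq:star} holds for the conjuncts of a query $q$, and let $\seq b$ lie in $M_i$. Then $\U\models q(\seq b)$ if and only if $\seq b$ extends to a match of $q$. Since the family folds, this is equivalent to $\M_i\models q(\seq b)$. So the lemma follows from \eqref{eq:star}.

We use induction on the length of the member of $\Gamma$. For atoms, \eqref{eq:star} holds by the definition of the union. Let $\gamma$ be $\neg\chi$ or $\alpha\land\neg\chi$. Then $\chi$ is equivalent to a disjunction of queries whose conjuncts are covered by the induction hypothesis. By the previous paragraph, $\chi$ has the same truth value in $\U$ and in $\M_i$ on tuples from $M_i$. In the first case $\seq b$ has at most one entry, so it lies in some $M_i$, and \eqref{eq:star} follows. In the second case all free variables of $\gamma$ occur in $\alpha$, and \eqref{eq:star} follows from the statement for $\alpha$.
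\end{proof}

\begin{lemma}\label{lem:two}
Let $\M_1$ and $\M_2$ interpret each constant by the same element. If the identity on $M_1\cap M_2$ preserves types, then their union is a conservative extension of both.
\end{lemma}

\begin{proof}
We show that the pair folds. Let $f$ be a match of $q$ that sends the free variables of $q$ into, say, $M_1$. Let $\seq y$ list the variables with values outside $M_1$. They are bound in $q$ and do not occur in the conjuncts allocated to $\M_1$. Form the conjunction of the conjuncts allocated to $\M_2$ and quantify $\seq y$ existentially. This query holds in $\M_2$ of a tuple from $M_1\cap M_2$, so it holds of this tuple in $\M_1$. We can therefore choose new values for $\seq y$ that make all conjuncts true in $\M_1$.
\end{proof}

\subsection{Tree-Like Structures}

Boldface letters denote finite relational structures in an auxiliary language. Substructures are induced. A structure is \emph{irreducible} if any two distinct elements occur together in a tuple of some relation. A \emph{homomorphism-embedding} is a homomorphism whose restriction to each irreducible substructure is an embedding. Such maps are closed under composition.

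\begin{definition}[\cite{HN,HKN}]
Let $\bA$ be irreducible. A copy of $\bA$ is a \emph{tree amalgam} of $\bA$, and it is its only \emph{block}. If two tree amalgams intersect in a common, possibly empty substructure that lies in a block of each, then their union is a tree amalgam. Its blocks are those of the two parts.

A structure $\bB$ is \emph{$m$-tree-like} over $\bA$ if each substructure with at most $m$ elements has a homomorphism-embedding into a tree amalgam of $\bA$.
\end{definition}

By induction, blocks are substructures, and every irreducible substructure of a tree amalgam lies in a block.

Now let $\M$ be an $L$-structure, $K$ its set of named elements, and $A$ a finite nonempty set of unnamed elements. The \emph{lift} $\bA$ has domain $A$. For each $1\le k\le n$ and each type of $k$-tuples, it has a relation consisting of the tuples of this type. An \emph{ordered lift} has a linear order as a further relation. Since $n\geq2$, all substructures of a lift are irreducible. A partial automorphism of $\bA$, extended by the identity on $K$, preserves types in $\M$.

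Let $e\colon\bA\to\bB$ be an embedding. We extend $e$ to $M$ by putting $e(a)=a$ for $a\in K$, and by sending each element outside $A\cup K$ to a new element, which we call \emph{private} to $e$. Let $\M_e$ be the resulting isomorphic copy of $\M$. We write $\M[\bB]$ for the union of the $\M_e$ over all embeddings $e\colon\bA\to\bB$.

\begin{proposition}\label{prop:glue}
If $\bB$ is $n$-tree-like over a lift or ordered lift $\bA$, then $\M[\bB]$ is a conservative extension of each $\M_e$.
\end{proposition}

\begin{proof}
First consider a tree amalgam $\bF$ of $\bA$. Choose an isomorphism $t$ from $\bA$ onto each block, and let $\U_{\bF}$ be the union of the corresponding $\M_t$. We claim that $\U_{\bF}$ is a conservative extension of each $\M_t$. For one block this is trivial. Let $\bF$ be the union of $\bF_1$ and $\bF_2$, with intersection $S$ contained in the blocks given by $t_1$ and $t_2$. Then $\U_{\bF_1}$ and $\U_{\bF_2}$ intersect in $S\cup K$. The identity on this set preserves types from $\M_{t_1}$ to $\M_{t_2}$, because it corresponds to a partial automorphism of $\bA$. By induction it preserves types from $\U_{\bF_1}$ to $\U_{\bF_2}$. Lemma~\ref{lem:two} gives the claim.

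By Lemma~\ref{lem:fold} it remains to show that the family $(\M_e)_e$ folds. Let $f$ be a match of $q$ that sends the free variables of $q$ into $M_{e_0}$. Let $D$ be the set of values of $f$ that lie in $\bB$. Since $|D|\le n$, there is a homomorphism-embedding $h$ from $D$ into a tree amalgam $\bF$. Extend $h$ by the identity on $K$. For each $e$, the substructure $D\cap e(A)$ is irreducible, so $h$ embeds it into a block. By the claim,
\begin{equation}\label{eq:h}
\text{the restriction of $h$ to $(D\cap e(A))\cup K$ preserves types from $\M_e$ to $\U_{\bF}$.}
\end{equation}

Let $q'(\seq w)$ be the query formed from the conjuncts allocated to the $\M_e$ with $e\ne e_0$, by quantifying the variables whose values lie outside $M_{e_0}$. The values $f(\seq w)$ lie in $(D\cap e_0(A))\cup K$. It suffices to show $\M_{e_0}\models q'(f(\seq w))$. Indeed, the variables quantified in $q'$ are not free in $q$ and do not occur in the conjuncts allocated to $\M_{e_0}$.

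For $e\ne e_0$, form a query $q_e$ from the conjuncts allocated to $\M_e$, by quantifying the variables whose values are private to $e$. It holds in $\M_e$ under $f$. By \eqref{eq:h}, it holds in $\U_{\bF}$ under $h\circ f$. A variable quantified in $q_e$ occurs in no other $q_{e'}$. Hence $\U_{\bF}\models q'(h(f(\seq w)))$, and \eqref{eq:h} for $e_0$ finishes the proof.
\end{proof}

\section{Solving Formula Equations}\label{sec:feq}

In this section $T$ is a GN theory and $N$ is a clause set, which need not be GN. We let $\Phi$ consist of $T$ and the GN formulas from which the constraints of $N$ are built. Then a conservative extension of a model $\M$ of $T$ is again a model of $T$, and every solution of $N$ in the extension restricts to a solution in $\M$.

\subsection{Canonical Substitutions}

\begin{definition}
Write $u\prec v$ for $u<v\land\bigwedge_c(u\not\simeq c\land v\not\simeq c)$, where $c$ ranges over the constants. A substitution is \emph{canonical} if it sends each variable in $\seq X$ to a predicate $\lambda\seq u.\,\beta$, where $\beta$ is a Boolean combination of queries with free variables among $\seq u$. It is \emph{order-canonical} if the formulas $u_i\prec u_j$ are allowed in addition to queries.
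\end{definition}

Up to equivalence there are finitely many substitutions of either kind, and a list of them can be computed from $T$ and $N$.

\begin{lemma}\label{lem:counter}
\begin{enumerate}
\item If no order-canonical substitution is an ordered FEQ-solution of $N$ modulo $T$, then some linearly ordered model of $T$ falsifies $N\sigma$ for all order-canonical $\sigma$.
\item If no canonical substitution is an FEQ-solution of $N$ modulo $T$, then some finite model of $T$ falsifies $N\sigma$ for all canonical $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. By the type of a structure we mean the type of the empty tuple. Each such type $\tau$ is described by a Boolean combination $\hat\tau$ of closed queries. Suppose that for each $\tau$ some $\sigma_\tau$ of the required kind works in all (ordered) models of $T$ of type $\tau$. Then $X\mapsto\lambda\seq u.\bigvee_\tau(\hat\tau\land\sigma_\tau(X)(\seq u))$ is of the same kind and works in all (ordered) models. This contradicts the hypothesis. So there is a type $\tau$ such that each $\sigma$ on our finite list fails in a model $\M_\sigma$ of $T$ of type $\tau$.

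In part 2 we may take $\M_\sigma$ finite. The failure of a clause $\kappa\to C$ is expressed by $T\land\hat\tau\land\kappa(\seq d)\land\neg C\sigma(\seq d)$ with new constants $\seq d$. This is a GN sentence, so Theorem~\ref{thm:gn} applies.

After renaming elements, the $\M_\sigma$ share their named elements and nothing else. By repeated use of Lemma~\ref{lem:two}, their union is a conservative extension of each. In part 1, order the union so that the unnamed elements of each $\M_\sigma$ keep their order. The clause instance that was false in $\M_\sigma$ is still false in the union.
\end{proof}

\subsection{Ordered Solutions}

We need a Ramsey structure that is also tree-like. The next proposition and its proof are the iterated partite construction of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. We include the argument because we colour tuples of several kinds at once. It uses two standard theorems.

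The Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR,AH} says that for finite linearly ordered relational structures $\mathbf S,\bA$ and any $r$, there is a finite linearly ordered $\bB$ such that every $r$-colouring of the embeddings $\mathbf S\to\bB$ is constant on the embeddings into some copy of $\bA$. The Hales--Jewett theorem \cite{HJ} says that for a finite alphabet $\Sigma$, any $r$ and sufficiently large $H$, every $r$-colouring of $\Sigma^H$ is constant on a \emph{line}. A line is given by a nonempty set $W$ of positions and fixed letters $s_j$ for $j\notin W$. It consists of the words obtained by writing one letter into all positions of $W$.

\begin{proposition}\label{prop:ramsey}
Let one of the relations of $\bA$ be a linear order, and let $r,n\ge1$. There is a structure $\bB$ that is $n$-tree-like over $\bA$ and has the following property.
\begin{enumerate}
\item[(R)] For every $r$-colouring of the nonempty tuples of $\bB$ of length at most $n$, there is an embedding $e\colon\bA\to\bB$ such that the colour of $e(\seq a)$ depends only on the atomic type of $\seq a$ in $\bA$.
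\end{enumerate}
\end{proposition}

\begin{proof}
Applying the Ne\v{s}et\v{r}il--R\"odl theorem once for each atomic type gives a structure with (R). It is trivially $0$-tree-like. So let $\bB$ be $m$-tree-like and satisfy (R). We construct an $(m+1)$-tree-like structure with (R).

Let $S_1,\dots,S_t$ be the nonempty substructures of $\bB$ that have at most $n$ elements and lie in a copy of $\bA$. They are irreducible, as are all their substructures. We build structures $\bP_0,\dots,\bP_t$, each with a homomorphism-embedding $\pi$ to $\bB$. A \emph{section} over $S_i$ is a homomorphism $s$ defined on $S_i$ with $\pi\circ s=\mathrm{id}$. Let $\bP_0$ be a disjoint union of copies of $\bA$, one for each embedding $e\colon\bA\to\bB$, and let $\pi$ act as $e$ on this copy.

Given $\bP_{i-1}$, let $\bQ$ be its substructure on $\pi^{-1}(S_i)$. Let $\Sigma$ be the set of sections $S_i\to\bQ$, which is nonempty because $\bP_{i-1}$ contains $\bP_0$. Let $\bQ^*$ consist of those $H$-tuples of elements of $\bQ$ whose entries have the same image under $\pi$. A relation holds in $\bQ^*$ if it holds in every coordinate. The induced map $\pi\colon\bQ^*\to S_i$ is a homomorphism-embedding: each coordinate projection of an irreducible substructure is irreducible, and $\pi$ is an embedding on it.

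Every word in $\Sigma^H$ defines a section $S_i\to\bQ^*$. Every line defines an embedding $\bQ\to\bQ^*$ that commutes with $\pi$. It sends $x$ to the tuple with entry $x$ at the positions in $W$ and entry $s_j(\pi(x))$ at each $j\notin W$. This embedding sends the sections in $\Sigma$ to the words on the line. We obtain $\bP_i$ from $\bQ^*$ by attaching, for each line, a new copy of $\bP_{i-1}$ along this embedding. An irreducible substructure of $\bP_i$ lies in $\bQ^*$ or in one attached copy. So $\pi$ extends to a homomorphism-embedding on $\bP_i$.

\emph{Property (R).} Colour a section $s$ over $S_i$ by the list of the colours of the tuples $s(\seq b)$, where $\seq b$ ranges over the tuples from $S_i$ of length at most $n$. Choose $H$ by the Hales--Jewett theorem for this number of colours. Then every colouring of $\bP_i$ admits an attached copy of $\bP_{i-1}$ in which all sections over $S_i$ have the same colour. Descending from $\bP_t$, we find a copy of $\bP_0$ in which this holds for every $i$. If the set of entries of a tuple $\seq b$ of $\bB$ is $S_i$, give $\seq b$ the colour of $s(\seq b)$, for any section $s$ over $S_i$ in this copy. Colour the remaining tuples arbitrarily. Property (R) for $\bB$ yields an embedding $e$, and the copy of $\bA$ in $\bP_0$ that belongs to $e$ is as required.

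\emph{Tree-likeness.} We show by induction on $i$ that $\bP_i$ is $(m+1)$-tree-like. The structure $\bP_0$ is a tree amalgam. Let $D$ be a substructure of $\bP_i$ with at most $m+1$ elements. If $D$ lies in $\bQ^*$, then $\pi$ maps it into a copy of $\bA$. If $D$ lies in an attached copy, the induction hypothesis applies. Otherwise there is an attached copy $\bP'$ such that $D$ has an element in $\bP'\setminus\bQ^*$ and an element outside $\bP'$. Put
\[
D_1=D\cap\bP',\qquad D_2=D\setminus(\bP'\setminus\bQ^*).
\]
Both sets have at most $m$ elements. Every tuple in a relation of $D$, and hence every irreducible substructure of $D$, lies in $D_1$ or in $D_2$. Since $\bB$ is $m$-tree-like, there are homomorphism-embeddings $h_j$ from the substructures $\pi(D_j)$ of $\bB$ into tree amalgams $\bF_j$. The substructure $S=\pi(D_1\cap D_2)\subseteq S_i$ is irreducible, so each $h_j$ embeds it into a block. Glue $\bF_1$ and $\bF_2$ along these two copies of $S$. Then $h_1\circ\pi$ and $h_2\circ\pi$ combine to a homomorphism-embedding of $D$ into the resulting tree amalgam.
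\end{proof}

\begin{theorem}\label{thm:ordered}
Let $T$ be a GN theory and $N$ a clause set. Then $T\models\EX N$ if and only if $N$ has an ordered FEQ-solution modulo $T$. In this case it has an order-canonical one.
\end{theorem}

\begin{proof}
An ordered FEQ-solution gives a solution in every model of $T$, since every set can be linearly ordered.

Conversely, let $T\models\EX N$, and suppose that no order-canonical substitution is an ordered FEQ-solution. Take the ordered model $\M$ of Lemma~\ref{lem:counter}. For each order-canonical $\sigma$ on our finite list, choose an instance of a clause of $N\sigma$ that is false in $\M$. Let $A$ be the finite set of unnamed elements used in these instances. Say that two tuples are \emph{alike} if they have the same type and the same $\prec$-relations between their entries.

It suffices to find a solution in $\M$ that does not separate alike tuples from $A\cup K$. Such a solution agrees on $A\cup K$ with some order-canonical $\sigma$. It then falsifies the clause instance chosen for $\sigma$, which is a contradiction.

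If $A$ is empty, alike tuples from $K$ are equal, and any solution will do. Otherwise let $\bA$ be the ordered lift. Let $r$ be the number of sets of $\seq X$-atoms over the terms consisting of $u_1,\dots,u_n$ and the constants. Take $\bB$ from Proposition~\ref{prop:ramsey}. By Proposition~\ref{prop:glue}, $\M[\bB]$ is a model of $T$, so $N$ has a solution in it. Colour a tuple $(b_1,\dots,b_k)$ of $\bB$ by the set of $\seq X$-atoms over $u_1,\dots,u_k$ and the constants that this solution makes true under $u_i\mapsto b_i$. Tuples that do not lie in $\M[\bB]$ get an arbitrary colour.

Take $e$ from (R), restrict the solution to $\M_e$ and transfer it to $\M$. The result is a solution in $\M$. Two alike tuples from $A\cup K$ have the same named elements in the same positions. Their remaining entries form tuples of the same atomic type in $\bA$, whose images under $e$ have the same colour. So this solution does not separate them.
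\end{proof}

\subsection{Solutions Without an Order}

To remove the order we replace Proposition~\ref{prop:ramsey} by the following form of the Herwig--Lascar theorem.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{HKN}}]\label{thm:eppa}
Let $\bA$ be a finite irreducible structure in a finite relational language, and let $n\ge1$. Then $\bA$ is a substructure of a finite structure $\bB$ that is $n$-tree-like over $\bA$, such that every partial automorphism of $\bA$ extends to an automorphism of $\bB$.
\end{theorem}

\begin{theorem}\label{thm:unordered}
Let $T$ be a GN theory and $N$ a clause set. The following are equivalent.
\begin{enumerate}
\item $N$ has an FEQ-solution modulo $T$.
\item $N$ has a canonical FEQ-solution modulo $T$.
\item $N$ has an invariant solution in every finite model of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 2 implies 1. Definable relations are invariant, so 1 implies 3.

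Assume 3 and suppose that 2 fails. Take the finite model $\M$ of Lemma~\ref{lem:counter}. It suffices to find a solution in $\M$ that does not separate tuples of the same type, for such a solution is defined by a canonical substitution. If all elements are named, any solution will do. Otherwise let $\bA$ be the lift on the set of all unnamed elements, and take $\bB$ from Theorem~\ref{thm:eppa}. By Proposition~\ref{prop:glue}, $\M[\bB]$ is a finite model of $T$ and a conservative extension of $\M$, which we identify with the copy given by the inclusion $\bA\subseteq\bB$. Choose an invariant solution in $\M[\bB]$ and restrict it to $\M$.

Let $\seq a$ and $\seq b$ be tuples of the same type in $\M$. They have the same named elements in the same positions. On the other entries, $a_i\mapsto b_i$ is a partial automorphism of $\bA$. Extend it to an automorphism $g$ of $\bB$. Together with the identity on $K$, the map $g$ sends each $\M_e$ isomorphically onto $\M_{g\circ e}$. So it induces an automorphism of $\M[\bB]$ that sends $\seq a$ to $\seq b$. Hence the solution does not separate these tuples.
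\end{proof}

\begin{corollary}\label{cor:feq}
Given a GN theory $T$ and a clause set $N$, one can decide whether $N$ has an FEQ-solution modulo $T$, and whether it has an ordered one. If a solution of either kind exists, one can be computed.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:ordered} and~\ref{thm:unordered} there are finitely many candidates $\sigma$. A candidate fails if and only if, for some clause $\kappa\to C$, the sentence $T\land\kappa(\seq d)\land\neg C\sigma(\seq d)$ has an (ordered) model, where $\seq d$ are new constants. For canonical $\sigma$ this is a GN sentence, and Theorem~\ref{thm:gn} applies.

For order-canonical $\sigma$, the symbol $<$ occurs only between constants. Go through the linear preorders on the constants. For each, replace the $<$-atoms by their truth values and add the equations and disequations that the preorder prescribes. The result is a GN sentence, and each of its models has a linear order that induces the given preorder.
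\end{proof}

\section{Witnesses from First-Order Equivalents}\label{sec:witness}

To apply the previous section, we show that a first-order equivalent of a GN clause set can always be chosen to be a GN sentence. We use a version of Ackermann's infinite resultant \cite{Ack}.

\begin{definition}
Let $N$ be a GN clause set. An \emph{$m$-refutation} is a pair $(J,\varepsilon)$. Here $J$ is a set of instances $\kappa\to C$ of clauses of $N$ over the variables $y_1,\dots,y_m$ and the constants, and $\varepsilon$ is an equivalence relation on these terms. We require that the parts $C$ of the members of $J$ become propositionally unsatisfiable when $\varepsilon$-equivalent terms are identified. Put
\[
\theta_m:=\neg\bigvee_{(J,\varepsilon)}\exists y_1\dots\exists y_m\Bigl(\bigwedge_{s\,\varepsilon\,t}s\simeq t\;\land\bigwedge_{(\kappa\to C)\in J}\kappa\Bigr),
\]
where the disjunction ranges over the finitely many $m$-refutations.
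\end{definition}

Each $\theta_m$ is a GN sentence that can be computed from $N$ and $m$, and $\theta_{m+1}$ implies $\theta_m$.

\begin{lemma}\label{lem:resultant}
A structure satisfies $\EX N$ if and only if it satisfies all $\theta_m$.
\end{lemma}

\begin{proof}
If $\theta_m$ is false in $\M$, then some instances of clauses have true constraints and contradictory $\seq X$-parts. So there is no solution. Conversely, suppose that there is no solution in $\M$. Regard the atoms $X(\seq a)$, for tuples $\seq a$ from $M$, as propositional variables. By propositional compactness, finitely many clause instances with true constraints have contradictory $\seq X$-parts. Assign the elements involved to $y_1,\dots,y_m$, and let $\varepsilon$ be equality of values. This gives an $m$-refutation whose disjunct is true in $\M$.
\end{proof}

We now reach the main result.

\begin{theorem}\label{thm:main}
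Let $T$ be a GN theory and $N$ a GN clause set. The following are equivalent.
\begin{enumerate}
\item $\EX N$ is equivalent modulo $T$ to a first-order sentence.
\item $\EX N$ is equivalent modulo $T$ to some $\theta_m$.
\item $N$ has an ordered witness modulo $T$.
\end{enumerate}
Moreover, $N$ has a witness modulo $T$ if and only if these conditions hold and $N$ has an invariant solution in every finite model of $T\land\EX N$.
\end{theorem}

\begin{proof}
Clearly 2 implies 1. Let $\psi$ be a sentence as in 1. By Lemma~\ref{lem:resultant}, $T$ and all $\theta_m$ together entail $\psi$. By compactness $T\cup\{\theta_m\}\models\psi$ for a single $m$. Since $\EX N$ implies $\theta_m$, this gives 2.

Assume 2. Then $T\cup\{\theta_m\}$ is a GN theory that entails $\EX N$. Theorem~\ref{thm:ordered} gives $\sigma$ with $T\cup\{\theta_m\}\cup\LO\models N\sigma$. Since $N\sigma$ implies $\EX N$, the substitution $\sigma$ is an ordered witness.

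Let $\sigma$ be an ordered witness. Then $T$, $\LO$ and all $\theta_m$ entail $N\sigma$. By compactness a single $\theta_m$ suffices. Every model of $T\cup\{\theta_m\}$ can be ordered, so it has a solution. This gives 2.

For the last statement, note that a witness provides both a first-order equivalent and invariant solutions. Conversely, apply Theorem~\ref{thm:unordered} to the GN theory $T\cup\{\theta_m\}$, with $m$ as in 2.
\end{proof}

The witnesses obtained are Boolean combinations of GN formulas, and the order is used only to compare their arguments. The guardedness of $N$ was used only to make the equivalent a GN sentence. So the conclusions on witnesses hold for every clause set that has a GN equivalent.

\begin{corollary}\label{cor:horn}
Let $T$ be a GN theory, and let $N$ be a GN clause set such that $\EX N$ has a first-order equivalent modulo $T$. Then $N$ has a witness modulo $T$ in each of the following cases.
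\begin{enumerate}
\item $N$ is Horn.
\item $N$ is monadic.
\item $N$ has a witness modulo $T$ that is definable in fixpoint logic or in second-order logic.
\end{enumerate}
\end{corollary}

\begin{proof}
In case 1 the intersection of all solutions is an invariant solution. In case 3 the given witness defines invariant solutions. In case 2 the order-canonical witness from the proof of Theorem~\ref{thm:main} does not depend on the order, since $u\prec u$ is false.
\end{proof}

In particular, on GN clause sets the fixpoint witnesses of \cite{AHS} can be replaced by first-order ones. Case 1 is not a boundedness statement about least fixpoints, as the next example shows.

\begin{example}
Let $\iota(u):=P(u)\lor\exists v\,R(v,u)$ and $\omega(u):=Q(u)\lor\exists v\,S(u,v)$. Let $N$ consist of
\begin{align*}
&P(u)\to X(u), && X(u)\land(R(u,v)\lor S(u,v))\to X(v),\\
&X(u)\land Q(u)\to\bot, && \iota(u)\land\omega(u)\to\bot.
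\end{align*}
If the last clause holds, then $\iota$ defines a solution. So $\exists X\,N$ is equivalent to this clause, and $\lambda u.\,\iota(u)$ is a witness. The least solution consists of the elements reachable from $P$. The greatest consists of the elements from which $Q$ is not reachable. Long $R$-paths and $S$-paths show that neither is first-order definable.
\end{example}

The existence of a first-order equivalent is undecidable already for Datalog \cite{GMSV,HKMV}. So the termination guarantee of the following procedure cannot be improved.

\begin{corollary}\label{cor:procedure}
There is a procedure that, given a GN theory $T$ and a GN clause set $N$, terminates if and only if $\EX N$ has a first-order equivalent modulo $T$. It returns such an equivalent and an ordered witness. It also returns either a witness or a finite model of $T\land\EX N$ without an invariant solution.
\end{corollary}

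\begin{proof}
For $m=1,2,\dots$ use Corollary~\ref{cor:feq} to decide whether $N$ has an ordered FEQ-solution modulo $T\cup\{\theta_m\}$. Stop at the first positive answer. By Theorems~\ref{thm:ordered} and~\ref{thm:main}, this happens exactly when a first-order equivalent exists, and $\theta_m$ is then such an equivalent. Next decide whether there is an FEQ-solution modulo $T\cup\{\theta_m\}$. If there is, it is a witness. If not, a search through the finite structures succeeds by Theorem~\ref{thm:unordered}.
\end{proof}

Suppose now that $T$ is empty, that $L$ has no constants, and that all constraints are conjunctions of atoms. Then $\EX N$ is a sentence of \emph{monotone SNP} without inequality \cite{FV}. Its fragments MMSNP and GMSNP capture constraint satisfaction problems and many ontology-mediated queries; see \cite{FKL,BPR}.

\begin{corollary}
If a monotone SNP sentence is first-order definable on finite structures, then it has an ordered witness. In particular, solutions can then be computed in uniform $\mathrm{AC}^0$. For MMSNP and GMSNP sentences, the existence of a witness is decidable.
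\end{corollary}

\begin{proof}
Solutions pull back along homomorphisms, so the finite structures without a solution form a class closed under homomorphisms. By Rossman's theorem \cite{Ros}, if this class is first-order definable on finite structures, then it is defined there by an existential positive sentence $\rho$. Each of $\EX N$ and $\neg\rho$ holds in a structure if and only if it holds in all finite substructures. So they are equivalent on all structures, and Theorem~\ref{thm:main} applies. First-order formulas on ordered structures can be evaluated in uniform $\mathrm{AC}^0$.

First-order definability on finite structures is decidable for MMSNP \cite{FKL} and for GMSNP \cite{BPR}. If the answer is negative, there is no witness. Otherwise the procedure of Corollary~\ref{cor:procedure} terminates and settles the question.
\end{proof}

\section{Necessity of the Hypotheses}\label{sec:limits}

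We show that Theorem~\ref{thm:main} fails just outside its scope, even for unary predicate variables. Let $N_{\mathrm{par}}$ be the Horn GN clause set
\begin{gather*}
Q(u)\to X_0(u),\qquad X_0(u)\land X_1(u)\to\bot,\\
P(u)\land E(u,v)\land X_i(v)\to X_{1-i}(u)\qquad(i=0,1).
\end{gather*}
An \emph{approach} from $a_0$ is an $E$-path $a_0,\dots,a_l$ with $a_0,\dots,a_{l-1}$ in $P$ and $a_l$ in $Q$. Then $N_{\mathrm{par}}$ has a solution if and only if no element has approaches of both even and odd length.

\begin{proposition}
In each of the following cases $\EX\varphi$ has a first-order equivalent, and each of its models has an invariant solution. In none of them is there an ordered witness.
\begin{enumerate}
\item \emph{(One function symbol.)} $\varphi$ is $N_{\mathrm{par}}$ with $v\simeq f(u)$ in place of $E(u,v)$, together with $P(u)\land Q(u)\to\bot$.
\item \emph{(One unguarded equation.)} $\varphi$ is $N_{\mathrm{par}}$ together with $P(u)\land Q(u)\to\bot$ and $E(u,v)\land E(u,w)\to v\simeq w$.
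\item \emph{(One unguarded literal, no equality.)} $\varphi$ is $N_{\mathrm{par}}$ together with $S(u,u)$, $S(u,v)\land P(u)\land Q(v)\to\bot$ and $S(u,v)\land E(u,u')\land E(v,v')\to S(u',v')$.
\item \emph{($X$ under an existential quantifier.)} $\varphi$ is $\forall u\,\bigl(X(u)\leftrightarrow Q(u)\lor\exists v\,(E(u,v)\land X(v))\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases 1--3, assume that the added clauses hold, and suppose that an element has approaches of lengths $l<l'$. After $l$ steps the longer one is in $P$ and the shorter one is in $Q$. These two elements are equal in cases 1 and 2, and $S$-related in case 3. This contradicts the added clauses. So $\EX\varphi$ is equivalent to the added clauses. In case 4 the least fixpoint is a solution, so $\exists X\,\varphi$ is valid. In all cases the least solution is invariant.

Consider $\{0,\dots,m\}$ with its natural order, $Q=\{0\}$ and $P=\{1,\dots,m\}$. In cases 1--3, let $E$ consist of the pairs $(i+1,i)$, let $f(i)=\max(i-1,0)$, and let $S$ be equality. In case 4, let $E$ consist of the pairs $(i+2,i)$. There is exactly one solution, and in it $X_0$ (respectively $X$) is the set of even numbers. All symbols are definable from the order. So an ordered witness would define the parity of finite linear orders in first-order logic, which is impossible.
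\end{proof}

Guardedness is also needed for Corollary~\ref{cor:procedure}.

\begin{proposition}
The set of function-free Horn clause sets $N$ for which $\EX N$ has a first-order equivalent is not recursively enumerable.
\end{proposition}

\begin{proof}
We reduce from disjointness of context-free languages $L_1,L_2$, which is not recursively enumerable. Take new letters $\triangleright,a,\triangleleft$. Take grammars in Chomsky normal form for $\triangleright a^*L_1\triangleleft$ and $\triangleright a^*L_2\triangleleft$, with disjoint nonterminals and start symbols $Z_1,Z_2$. We use a binary predicate symbol $E_s$ for each letter $s$ and a binary predicate variable for each nonterminal.

Let $N_0$ say that each element has at most one outgoing labelled edge. Let $N$ consist of $N_0$, the clause $Z_1(u,v)\land Z_2(u,w)\to\bot$, and a clause for each production. For $Y\to s$ this clause is $E_s(u,v)\to Y(u,v)$. For $Y\to Y'Y''$ it is $Y'(u,v)\land Y''(v,w)\to Y(u,w)$.

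In a model of $N_0$, of two words read from the same element, one is a prefix of the other. Because of the end marker, such a model has no solution exactly if some path carries a word of $\triangleright a^*(L_1\cap L_2)\triangleleft$. If $L_1\cap L_2$ is empty, then $\EX N\equiv N_0$. Otherwise there are arbitrarily long paths that have no solution, although all their proper substructures have one. Since $\EX N$ is preserved under substructures, a first-order equivalent would be equivalent to a universal sentence by the \L o\'s--Tarski theorem. This would bound the size of such paths.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

\subsection*{Clause Sets with Function Symbols}

Theorem~\ref{thm:main} gives a sufficient condition for arbitrary finite clause sets $N$ in the ordinary sense. Replace the arguments of the $\seq X$-literals by variables, and put the corresponding equations into the constraints. Then replace each constraint by a new predicate symbol applied to the variables of its clause. The result $N^\circ$ is a GN clause set. If $\EX N^\circ$ has a first-order equivalent, then substituting the constraints back into an ordered witness for $N^\circ$ gives an ordered witness for $N$. For Horn or monadic $N$ the order is not needed.

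\subsection*{Skolemization}

The constants in Theorem~\ref{thm:main} cannot be replaced by existentially quantified variables. Let $\varphi$ be
\[
\exists u\exists v\exists w\,(E(u,v)\land E(u,w)\land v\not\simeq w)\;\lor\;\exists u\,(P(u)\land Q(u))\;\lor\;N_{\mathrm{par}}.
\]
Its Skolem form is equivalent to a GN clause set, and $\EX\varphi$ is valid. The structures of Section~\ref{sec:limits} show that there is no ordered witness. Unknowns under existential quantifiers are also typical of modal unification, which was recently shown to be undecidable in $\mathbf K$ \cite{Paw}. It would be useful to find patterns of existential quantification under which Theorem~\ref{thm:main} remains true.

\subsection*{Practical Procedures}

The large structures of Section~\ref{sec:feq} occur only in the correctness proofs. The algorithms need only a satisfiability test for GN sentences and a search through canonical substitutions. We have not tried to optimize this search or to determine its exact complexity. A natural next step is to let a saturation procedure such as SCAN supply the approximations $\theta_m$, and to use Corollary~\ref{cor:feq} as its termination test.

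\section{Conclusion}

For function-free clause sets with guarded negation, a first-order equivalent always comes with an ordered witness. A witness without the order exists unless the automorphisms of some finite model rule it out. For Horn and monadic clause sets of this kind, SOQE and WSOQE therefore coincide. The same analysis gives a complete elimination procedure for the whole class, and it decides FEQ for all function-free clause sets modulo GN theories.

\end{document}
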